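\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}{Conjecture}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}

\title[A strict signature inequality]{A strict signature inequality for aspherical $4$-manifolds with a relatively hyperbolic piece}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $W$ be a compact, oriented, aspherical $4$-manifold with nonempty, aspherical, $\pi_1$-injective boundary. Suppose that $\pi_1W$ is hyperbolic relative to the boundary groups, and that these are proper subgroups with rapid decay. We prove that the $L^2$ intersection form of $W$ is indefinite. Consequently $\chi(W)>0$, and every closed aspherical $4$-manifold containing $W$ essentially satisfies $\chi\ge|\sigma|+2$. No pinching, hierarchy or residual finiteness is assumed. This excludes such pieces from the manifolds sought in two conjectures of Edmonds, and it contradicts a recently announced construction with $\chi=\sigma>0$.
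\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Apart from a congruence modulo $2$, the Euler characteristic and the signature of a closed, oriented $4$-manifold are independent. For aspherical manifolds they are not. The Singer conjecture has recently been proved in dimension four \cite{OpenAI}, and it gives $\chi\ge|\sigma|$. What remains is to understand the borderline.

Edmonds \cite{Edmonds} made two conjectures about this borderline. The first is that some closed, oriented, aspherical $4$-manifold has $\chi=1$, and hence $\chi=|\sigma|$. The second is that every closed, oriented Haken $3$-manifold is the $\pi_1$-injective boundary of a Haken $4$-manifold with $\chi=0$. His method for producing small examples is to glue aspherical pieces along $\pi_1$-injective boundaries. We show that a single piece of coarse negative curvature forces the result off the borderline, whatever the other pieces are.

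All manifolds below are smooth. Call a compact, connected, oriented, aspherical $4$-manifold $W$ \emph{simple} if
\begin{enumerate}
\item $\partial W$ is nonempty, and its components are aspherical and $\pi_1$-injective;
\item their fundamental groups are proper subgroups of $\pi_1W$, and $\pi_1W$ is hyperbolic relative to them;
\item these subgroups have the rapid decay property.
\end{enumerate}
Condition (3) holds for flat, Nil and hyperbolic $3$-manifolds \cite{Jolissaint,Harpe}. According to \cite{CG} it excludes only Sol manifolds. Compact cores of cusped, finite-volume manifolds with curvature between any two negative constants are simple. So are compact, negatively curved manifolds with nonempty geodesic boundary. By relative strict hyperbolization \cite{Belegradek}, every closed, oriented, aspherical $3$-manifold satisfying (3) bounds a simple manifold.

Write $b^{(2)}_\pm$ for the von Neumann dimensions of the positive and negative parts of the $L^2$ intersection form of the universal cover, and put $\sigma^{(2)}=b^{(2)}_+-b^{(2)}_-$.

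\begin{thm}[Main Theorem]\label{thm:main}
Let $W$ be a simple $4$-manifold.
\begin{enumerate}
\item[(a)] Both $b^{(2)}_+(W)$ and $b^{(2)}_-(W)$ are positive, and $\chi(W)>|\sigma^{(2)}(W)|$.
\item[(b)] If a closed, oriented, aspherical $4$-manifold $X$ contains $W$ as a $\pi_1$-injective submanifold, then
\[
\chi(X)\ge|\sigma(X)|+2 .
\]
\end{enumerate}
\end{thm}

Nothing is assumed in (b) about the rest of $X$. In particular $\pi_1X$ need not have rapid decay.

\begin{cor}\label{cor:main}
\begin{enumerate}
\item[(a)] A closed, oriented, aspherical $4$-manifold with $\chi\le1$ contains no $\pi_1$-injective simple piece.
\item[(b)] Neither does a compact, oriented, aspherical $4$-manifold with aspherical, $\pi_1$-injective boundary and $\chi=0$.
\item[(c)] If a closed, oriented $4$-manifold $N$, aspherical or not, contains disjoint tori with trivial normal bundles and simple exterior, then $\chi(N)\ge|\sigma(N)|+2$.
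\end{enumerate}
\end{cor}

By (c), the abundance of hyperbolic links in $3$-manifolds has no counterpart for links of tori with trivial normal bundles in $T^4$, $S^1\times S^3$ or $(S^1\times S^3)\#\mathbb{C}P^2$, even in the coarse sense.

The proof has two halves. The first strengthens the vanishing of $b_1^{(2)}(W)$ to a spectral gap: every square-summable $1$-cycle in $\widetilde W$ bounds a square-summable $2$-chain. The second applies this to slowly varying approximate eigenforms of the curl operator on $\partial\widetilde W$. These come with both helicities, and they produce $L^2$ classes of both signs. Section \ref{sec:overall} states the four steps, called Walls, Tree, Gap and Signs, and deduces the theorem from them. We do not settle Edmonds' first conjecture in general; see Section \ref{sec:comments}.

\section{Brief account of earlier work}

\subsection{Constructions and inequalities}
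Edmonds \cite{Edmonds} realized every odd $\chi\ge13$ by a Haken $4$-manifold. The inequality $\chi\ge0$ for Haken $4$-manifolds is due to Davis and Edmonds \cite{DE}, and the Singer conjecture for them to Okun and Schreve \cite{OS}. These results and \cite{OpenAI} are vanishing theorems, and they give only weak inequalities. Under curvature hypotheses one has more. Kim, Lai and Wan \cite{KLW} describe the closed, nonpositively curved $4$-manifolds with $\chi=0$, and Donnelly and Xavier \cite{DX} obtain spectral gaps on forms from sufficiently strong pinching.

\subsection{A conflicting claim}
Capovilla \cite[Theorem 1]{Capovilla} has announced closed, oriented, aspherical manifolds $X_n$ with $\chi=\sigma=n$. They contain truncated complex hyperbolic surfaces, so the claim is incompatible with Theorem \ref{thm:main}.

The difficulty can be seen without our theorem. Each of the $n$ complex hyperbolic pieces has $\chi=1$ and $\sigma^{(2)}=\pm1/3$. The remaining pieces are torus bundles over surfaces, or have graphs of infinite amenable groups as fundamental groups, so they are $L^2$-acyclic. Additivity would then give $\sigma(X_1)=\pm1/3$. The problem appears to lie in the orientations of the two semi-bundle boundary components that are identified in \cite[Section 3]{Capovilla}. We make no use of that paper.

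\subsection{Sources of the method}
Level sets of functions of \emph{finite} energy, actions on trees, and majority votes among three boundary points all appear in \cite{OpenAI}. Quotients of boundaries defined by $\ell^p$ cohomology were studied by Bourdon and Kleiner \cite{BK}. Our functions have infinite energy and need not extend continuously to a boundary, so we obtain a tree in a different way, from Tarski's theorem on paradoxical decompositions. The estimate in Section \ref{sec:rays} is a form of Pansu's length--area argument \cite{Pansu}. Section \ref{sec:signs} is in the spirit of Lott's work on zero in the spectrum \cite{Lott} and of Farber's Novikov--Shubin signatures \cite{Farber}.

\section{Basic notation and facts}\label{sec:facts}

Unless stated otherwise, $W$ is simple and $\Gamma=\pi_1W$. This group is finitely presented, torsion-free and non-amenable. Fix a finite $K(\Gamma,1)$ with one vertex. Let $S$ be the list of its generators and their inverses, and let $|g|$ be word length.

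\subsection{Energy}
A function $v\colon\Gamma\to\R$ is \emph{tame} if $\sum_{|g|\le n}v(g)^2$ is bounded by a polynomial in $n$. Tameness is preserved by sums and by left and right translation. A function $f$ has \emph{polynomial energy} if $g\mapsto f(gs)-f(g)$ is tame for every $s\in S$, and hence for every $s\in\Gamma$. It is \emph{harmonic} if $\sum_{s\in S}(f(gs)-f(g))=0$ for all $g$.

By Dru\c{t}u and Sapir \cite{DS}, $\Gamma$ inherits rapid decay from its peripheral subgroups. This means that there is a polynomial $p$ such that
\begin{equation}\label{eq:RD}
\Big\|\sum_{|g|\le n}c(g)g\Big\|_{C^*_r\Gamma}\le p(n)\,\|c\|_2
\end{equation}
for all $n$ and $c$.

\subsection{The cusped space}
The group $\Gamma$ acts properly and isometrically on a proper, geodesic, Gromov hyperbolic space $(Y,d)$. The action is cocompact on the complement of an invariant, locally finite family of disjoint open horoballs \cite{BowRel}. Fix $o\in Y$, and $r_0$ such that this complement lies within $r_0$ of $\Gamma o$. Put $Z=\partial Y$, and fix a metric $\varrho$ inducing the topology of the compact space $Y\cup Z$. Diameters refer to $\varrho$. A positive lower bound on $\varrho(x,y)$ gives an upper bound on the Gromov product $(x|y)_o$.

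The pairs of fixed points of loxodromic elements are dense in $Z\times Z$. A subgroup of $\Gamma$ with no non-abelian free subgroup is trivial, cyclic or parabolic \cite{Tukia}. In the last case it is virtually polycyclic, by the Tits alternative for closed aspherical $3$-manifolds \cite{AFW}. Thus all such subgroups are finitely generated.

\subsection{The boundary}
The space $Z$ is a locally connected continuum \cite{BowBdry}. Manning and Wang \cite{MW} proved that the boundary of a relatively hyperbolic Poincar\'e duality pair of dimension $n$ and type $F$ is a homology $(n-1)$-manifold with the \v{C}ech cohomology of $S^{n-1}$. Here $n=4$.

\begin{lemma}\label{lem:Z}
Let $T\subset Z$ be closed and totally disconnected, possibly empty.
\begin{enumerate}
\item[(a)] If $V\subset Z$ is open and connected, then $V\setminus T$ is connected and dense in $V$.
\item[(b)] If $Z\setminus T$ is the union of two relatively closed connected sets, then their intersection is connected.
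\item[(c)] There is $\epsilon_1>0$ such that $Z$ is not the union of two closed sets all of whose components have diameter less than $\epsilon_1$.
\item[(d)] For each $r>0$ there is $\epsilon\in(0,r]$ such that, if $N\subset Z$ is closed and $\diam N<\epsilon$, then all points farther than $r$ from $N$ lie in one component of $Z\setminus N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use coefficients in $\F$. For open $V\subset Z$, Poincar\'e duality identifies $H^k(V)$ with the Borel--Moore group $H_{3-k}(V)$ \cite[V.9]{Bredon}. The zero-dimensional set $T\cap V$ has no Borel--Moore homology in positive degrees. So $H^k(V)\to H^k(V\setminus T)$ is an isomorphism for $k=0,1$. This gives (a). It also gives $H^1(Z\setminus T)=0$, and (b) follows by Mayer--Vietoris.

If (c) failed, then $Z$ would have arbitrarily fine finite closed covers of multiplicity two, and so would have dimension at most one. If (d) failed, there would be sets $N_i$ converging to a point $z$ and separating points $x_i\to x\ne z$ from points $y_i\to y\ne z$. But $Z\setminus\{z\}$ is connected and locally connected, so it contains a continuum having $x$ and $y$ in its interior. This continuum misses $N_i$ for large $i$.
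\end{proof}

Two subsets of a set \emph{cross} if each of them and its complement meets both the other and its complement. A \emph{half-space} in $Z$ is a component of $Z\setminus\overline A$, where $A$ is nonempty, open and connected.

\begin{lemma}\label{lem:half}
The frontier of a half-space is a continuum with more than one point. If $U,U'$ are half-spaces and $T=\partial U\cap\partial U'$ is totally disconnected, then $U$ and $U'$ do not cross as subsets of $Z\setminus T$.
\end{lemma}

\begin{proof}
Let $U$ be a component of $Z\setminus\overline A$, and first let $T$ be any closed, totally disconnected set. By Lemma \ref{lem:Z}(a), each component $V$ of $Z\setminus\overline A$ has $V\setminus T$ connected and has a frontier point in $\overline A\setminus T$. Hence $\overline U\setminus T$ and $(Z\setminus U)\setminus T$ are connected. By Lemma \ref{lem:Z}(b), $\partial U\setminus T$ is connected, and it is nonempty. Taking $T$ empty or a point gives the first claim.

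Now let $T=\partial U\cap\partial U'$. The connected set $\partial U\setminus T$ lies in $U'$ or in $Z\setminus\overline{U'}$. So $\partial U$ misses one of the connected sets $(Z\setminus U')\setminus T$ and $U'$. That set is contained in $U$ or disjoint from it.
\end{proof}

\section{The four steps and the overall argument}\label{sec:overall}

Given $u\colon\Gamma\to[0,1]$, a \emph{wall} is a partition of $\Gamma$ into the two \emph{sides} $\gamma\{u>t\}$ and $\gamma\{u<t\}$, where $\gamma\in\Gamma$ and $t\in(0,1)\setminus u(\Gamma)$. We call $u$ a \emph{wall function} if it has polynomial energy and the following hold.
\begin{enumerate}
\item[(W1)] No two walls cross.
\item[(W2)] We have $0<u(1)<1$, and there are sets $\Gamma_+\subset u^{-1}(1)$ and $\Gamma_-\subset u^{-1}(0)$ with $\Gamma_i\cap\Gamma_j^{-1}\ne\emptyset$ for all signs $i,j$.
\item[(W3)] No wall separates $1$ both from an element of $\Gamma_+$ and from an element of $\Gamma_-$.
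\end{enumerate}

\begin{prop}[Walls]\label{prop:walls}
If $\Gamma$ has a nonconstant harmonic function of polynomial energy, then it has a wall function.
\end{prop}

\begin{prop}[Tree]\label{prop:tree}
A finitely generated group with a wall function acts isometrically on an $\R$-tree, with a hyperbolic element, so that no arc stabilizer contains a non-abelian free group.
\end{prop}

These two propositions lead to the next one, in which homology is unreduced.

\begin{prop}[Gap]\label{prop:gap}
The Laplacian on the $\ell^2$ cellular $1$-cochains of $\Gamma$ is invertible. In particular $H_1(W;\ell^2\Gamma)=0$.
\end{prop}

An $L^2$ form on $\widetilde W$ is \emph{relative} if it is a limit, in the graph norm of $d$, of smooth forms with compact support in the interior.

\begin{prop}[Signs]\label{prop:signs}
Let $W$ be any compact, connected, oriented $4$-manifold with an aspherical, $\pi_1$-injective boundary component and with $H_1(W;\ell^2\pi_1W)=0$. Then $\widetilde W$ carries closed, real, relative $L^2$ $2$-forms $z_+$ and $z_-$ with
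\[
\int z_+\wedge z_+>0>\int z_-\wedge z_- .
\]
\end{prop}

We use the standard properties of $L^2$-Betti numbers from \cite{Luck}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Closed aspherical $3$-manifolds are $L^2$-acyclic, by \cite[Theorem 4.1]{Luck} and geometrization. Since $\partial W$ is $\pi_1$-injective, the relative and absolute $L^2$-Betti numbers of $W$ agree and the intersection form is nondegenerate. Now $b_0^{(2)}(W)=0$, and $b_1^{(2)}(W)=0$ by Proposition \ref{prop:gap}. Duality therefore gives
\[
\chi(W)=b_2^{(2)}(W)=b_+^{(2)}(W)+b_-^{(2)}(W).
\]
By Proposition \ref{prop:signs} both spectral subspaces of the intersection form are nonzero, so both have positive dimension. This proves (a).

In (b), $\widetilde W$ embeds in $\widetilde X$, and $z_\pm$ extend by zero to closed $L^2$ forms. Thus $b^{(2)}_\pm(X)>0$. By \cite[Corollary 1.2]{OpenAI} the $L^2$-Betti numbers of $X$ vanish outside degree two, and by Atiyah's theorem $\sigma(X)=\sigma^{(2)}(X)$. Hence $\chi(X)\pm\sigma(X)=2b^{(2)}_\pm(X)>0$. Both numbers are even integers.
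\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Part (a) is immediate, and (b) follows by doubling. For (c), replace each tubular neighborhood $T^2\times D^2$ by the product of $T^2$ with a once-punctured torus. Both pieces have $\chi=\sigma=0$. The result is aspherical, contains the exterior $\pi_1$-injectively, and has the same $\chi$ and $\sigma$ as $N$.
\end{proof}

\section{Branching rays}\label{sec:rays}

We first show that any continuum in $Z$ is reached by exponentially many rays that stay near the orbit $\Gamma o$.

\begin{lemma}\label{lem:branch}
For every sufficiently small $\epsilon>0$ there are constants $L,K$ with the following property. Let $C\subset Z$ be a continuum and let $\diam g^{-1}C\ge\epsilon$. Then there are distinct elements $g_w\in\Gamma$, indexed by the finite binary words, with $g_\emptyset=g$, such that:
\begin{enumerate}
\item[(a)] $|g_w^{-1}g_{wi}|\le L$ for $i=0,1$, and $\diam g_w^{-1}C\ge\epsilon$;
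\item[(b)] along each infinite branch, the broken geodesic through $o,go,\dots,g_wo,\dots$ is a $(K,K)$-quasigeodesic ending at a point of $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that there is $\kappa=\kappa(\epsilon)$ such that for each large $D$ there is an $L$ as follows. Given a continuum $C'$ of diameter at least $\epsilon$ and a point $x\in Y$, there are $h_0,h_1\in\Gamma$ with
\begin{gather*}
|h_i|\le L,\qquad d(o,h_io)\ge D,\qquad \diam h_i^{-1}C'\ge\epsilon,\\
(h_0o|h_1o)_o\le\kappa,\qquad (x|h_io)_o\le\kappa .
\end{gather*}

Being connected, $C'$ contains three points at mutual distance at least $\epsilon/2$. Two of them, say $\eta_0,\eta_1$, are at distance at least $\epsilon/4$ from $x$. Let $m\ge1$ bound the number of horoballs meeting the ball of radius $D+r_0$ about $o$. The function $\varrho(\eta_i,\cdot)$ takes every value in $[0,\epsilon/8]$ on $C'$. So there is $\xi_i\in C'$ within $\epsilon/8$ of $\eta_i$ and at distance at least $\epsilon/(20m)$ from the centers of all these horoballs. A ray $[o,\xi_i)$ leaves them for good by a time $D'$ depending only on $\epsilon$ and $D$. Hence at some time between $D+r_0$ and $\max(D',D+r_0)$ it is outside every horoball, and so within $r_0$ of an orbit point $h_io$.

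Properness bounds $|h_i|$. The Gromov products are bounded because $\xi_0,\xi_1,x$ are at mutual distance at least $\epsilon/8$. For large $D$, a geodesic from $\xi_0$ to $\xi_1$ passes within a distance of $h_io$ that depends only on $Y$ and $r_0$. So $\varrho(h_i^{-1}\xi_0,h_i^{-1}\xi_1)$ exceeds a positive constant independent of $\epsilon$. This proves the claim for small $\epsilon$.

Apply the claim to $C'=g_w^{-1}C$ and $x=g_w^{-1}o$, and put $g_{wi}=g_wh_i$. If $v$ is the parent of $w$, then $(o|g_vo)_{g_wo}\ge D-\kappa$. Hyperbolicity then bounds $(g_vo|g_{wi}o)_{g_wo}$ independently of $D$. Thus the tree of geodesic segments $[g_wo,g_{wi}o]$ has long edges and bounded Gromov products at all corners. For large $D$ its reduced paths are uniform quasigeodesics with distinct vertices, and its branches remain uniform quasigeodesics when preceded by $[o,go]$. Finally, each $g_wo$ with $w\ne\emptyset$ is uniformly close to a ray from $o$ to a point of $C$. Since $C$ is closed, every branch ends in $C$.
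\end{proof}

Let $f$ have polynomial energy. For each $R\in\mathbb{N}$ we define a continuous function $f_R\colon Z\to\R$. Take a maximal $1$-separated set of points $y$ in the sphere of radius $R$ about $o$, and let $h_yo$ be an orbit point nearest to $y$. For a constant $c$ depending only on $Y$, the interiors of the sets
\[
\{\xi\in Z:\text{every ray }[o,\xi)\text{ passes within }c\text{ of }y\}
\]
cover $Z$. Choose a subordinate partition of unity $\psi_y$, and put $f_R=\sum_yf(h_y)\psi_y$.

\begin{lemma}\label{lem:estimate}
For every $\epsilon>0$ there is a tame function $\nu_\epsilon\ge0$ with the following property. If $C\subset Z$ is a continuum, $\diam g^{-1}C\ge\epsilon$ and $R\ge d(o,go)$, then some $\xi\in C$ satisfies
\[
|f_R(\xi)-f(g)|\le\nu_\epsilon(g).
\]
\end{lemma}

\begin{proof}
We may assume $\epsilon$ small. Apply Lemma \ref{lem:branch}, and consider a branch $g=g^0,g^1,\dots$ ending at $\xi\in C$. By stability of quasigeodesics, the point of $[o,\xi)$ at time $R$ is uniformly close to some $g^jo$. Hence $f_R(\xi)$ is a convex combination of values $f(g^jk)$ with $|k|\le L'$, where $L'\ge L$ depends only on $\epsilon$. The function
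\[
\osc(h)=\max_{|k|\le L'}|f(hk)-f(h)|
\]
is tame, and $|f_R(\xi)-f(g)|\le\sum_{j\ge0}\osc(g^j)$.

Let $N_j(g)$ be the set of $h$ such that $|g^{-1}h|\le jL$ and $go$ is within $K'$ of a geodesic $[o,ho]$. For a suitable $K'=K'(\epsilon)$ it contains the $2^j$ distinct elements $g_w$ with $w$ of length $j$. Choose the branch uniformly at random. By Cauchy--Schwarz, the expected value of $\sum_j\osc(g^j)$ is at most
\[
\nu_\epsilon(g):=\sum_{j\ge0}2^{-j/2}\Big(\sum_{h\in N_j(g)}\osc(h)^2\Big)^{1/2}.
\]
So some branch gives the required $\xi$.

By properness, a given $h$ lies in $N_j(g)$ for at most $O(j+1)$ elements $g$. Another application of Cauchy--Schwarz gives
\[
\sum_{|g|\le n}\nu_\epsilon(g)^2\le \mathrm{const}\cdot\sum_{j\ge0}2^{-j/2}(j+1)\sum_{|h|\le n+jL}\osc(h)^2 ,
\]
which is polynomially bounded in $n$.
\end{proof}

\section{Walls}\label{sec:walls}

We prove Proposition \ref{prop:walls}. Let $f$ be nonconstant and harmonic, with polynomial energy. Fix a nonprincipal ultrafilter on $\mathbb{N}$. Limits in $R$, and the words ``for most $R$'', refer to it.

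\begin{lemma}\label{lem:family}
After an affine change of $f$, there are nonempty open sets $O_\pm\subset Z$ and half-spaces $U_t$, for $0<t<1$, with the following properties.
\begin{enumerate}
\item[(a)] $O_+\subset U_t\subset U_s\subset Z\setminus O_-$ whenever $s<t$.
\item[(b)] For all $\epsilon>0$ and $g\in\Gamma$, if $\diam g^{-1}\partial U_t\ge\epsilon$ then $|t-f(g)|\le\nu_{\epsilon/2}(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\epsilon_1$ from Lemma \ref{lem:Z}(c), and put $r=\epsilon_1/10$. Let $\epsilon_2\le r$ be given by Lemma \ref{lem:Z}(d), and write $\nu=\nu_{\epsilon_2}$.

Suppose the intervals $[f(g)-\nu(g),f(g)+\nu(g)]$ meet pairwise. Then they have a common point $t_0$, and $v=f-t_0$ is tame and harmonic. The averaging operator $P$ over $S$ has norm $\theta<1$ on $\ell^2\Gamma$, by non-amenability. Therefore
\[
|v(g)|=|P^nv(g)|\le\theta^n\Big(\sum_{|h|\le|g|+n}v(h)^2\Big)^{1/2}\longrightarrow0,
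\]
and $f$ is constant, a contradiction. So after an affine change there are $g_\pm\in\Gamma$ with
\[
f(g_-)+\nu(g_-)<0,\qquad 1<f(g_+)-\nu(g_+).
\]
Put $\varrho_\pm(\xi,\eta)=\varrho(g_\pm^{-1}\xi,g_\pm^{-1}\eta)$, and let $R$ be large. By Lemma \ref{lem:estimate}, every continuum in $\{f_R\le1\}$ has $\varrho_+$-diameter less than $\epsilon_2$. Hence $\{f_R\ge1\}$ has a component $D_+^R$ of $\varrho_+$-diameter at least $\epsilon_1$. In the same way, continua in $\{f_R\ge0\}$ have $\varrho_-$-diameter less than $\epsilon_2$, and $\{f_R\le0\}$ has a component $D^R_-$ of $\varrho_-$-diameter at least $\epsilon_1$.

For $0<t<1$ let $V$ be the component of $\{f_R>t\}$ containing $D_+^R$. Let $A_t^R$ be the component of $Z\setminus\overline V$ containing $D_-^R$. These half-spaces increase with $t$. The frontier $C_t^R=\partial A_t^R$ is a continuum on which $f_R=t$, so it has diameter less than $\epsilon_2$ in both metrics. The set $A_t^R$ is a component of $Z\setminus C_t^R$ which contains $D^R_-$ and misses $D^R_+$.

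By Lemma \ref{lem:Z}(d), it follows that $\overline{A^R_t}$ has $\varrho_+$-diameter at most $3r$, and that $Z\setminus A_t^R$ has $\varrho_-$-diameter at most $3r$. These two sets contain $D_-^R$ and $D_+^R$ respectively, for every $t$. For most $R$ they therefore lie in fixed closed balls of radius $4r$ for the respective metrics. Since $\diam Z\ge10r$, there are nonempty, connected, open sets $O_\pm$ such that, for most $R$ and all $t$,
\[
O_-\subset A_t^R,\qquad O_+\cap\overline{A_t^R}=\emptyset .
\]

Let $C_t$ be the Hausdorff limit of the $C_t^R$. It misses $O_\pm$. Let $A_t$ be the component of $Z\setminus C_t$ containing $O_-$. Each point of $A_s$ lies in a connected open set that meets $O_-$ and has closure in $A_s$. For most $R$ this set misses $C_s^R$, and so lies in $A_s^R\subset A_t^R$ for all $t\ge s$. It follows that $A_s$ misses $O_+$ and that $A_s\subset A_t$ for $s<t$.

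Let $U_t$ be the component of $Z\setminus\overline{A_t}$ containing $O_+$. Then (a) holds, and $\partial U_t\subset C_t$. Under the hypothesis of (b) we have $\diam g^{-1}C_t^R\ge\epsilon/2$ for most $R$. Since $f_R=t$ on $C_t^R$, Lemma \ref{lem:estimate} gives (b).
\end{proof}

\begin{lemma}\label{lem:generic}
For each $\gamma\in\Gamma$ and almost every $(s,t)\in(0,1)^2$, the set $\partial U_s\cap\gamma\,\partial U_t$ is totally disconnected.
\end{lemma}

\begin{proof}
Fix a small $\epsilon$ and write $\nu=\nu_{\epsilon/2}$. Suppose the intersection contains a continuum of diameter at least $\epsilon$. By Lemmas \ref{lem:branch} and \ref{lem:family}(b), for each $j$ there are $2^j$ elements $g$ with $|g|\le jL$ and
\[
|s-f(g)|\le\nu(g),\qquad |t-f(\gamma^{-1}g)|\le\nu(\gamma^{-1}g).
\]
So the set of such pairs $(s,t)$ has outer measure at most
\[
2^{-j}\sum_{|g|\le jL}4\,\nu(g)\,\nu(\gamma^{-1}g).
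\]
This tends to zero because $\nu$ is tame. Now let $\epsilon$ run through a sequence tending to zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:walls}]
A sequence of independent uniform points of $(0,1)$ almost surely forms a dense set $\cT$ such that the conclusion of Lemma \ref{lem:generic} holds for all $\gamma$ and all distinct $s,t\in\cT$. Let $Z'$ be the complement in $Z$ of all the sets $\gamma\,\partial U_t$ with $\gamma\in\Gamma$ and $t\in\cT$. It is invariant, and it is dense by Baire's theorem. By Lemma \ref{lem:half},
\begin{equation}\label{eq:nocross}
U_s\text{ and }\gamma U_t\text{ do not cross in }Z'\quad\text{for distinct }s,t\in\cT .
\end{equation}
Define $\phi(\xi)=\sup\{t\in\cT:\xi\in U_t\}$, with $\sup\emptyset=0$. Then $\phi=1$ on $O_+$ and $\phi=0$ on $O_-$.

Take $s<t$ in $\cT$. The continuum $\partial U_t\subset\overline{U_s}$ is not contained in $\partial U_s$, so it meets $U_s$. As $\partial U_t\subset\overline{A_t}$, the open set $U_s\cap A_t$ is nonempty, and $s\le\phi\le t$ on it. We can therefore choose a three-point set $E\subset Z'$ on which $\phi$ takes the values $0$, $1$ and a value strictly between them. Put
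\[
u(g)=\text{the median of the three values of }\phi\text{ on }gE .
\]
For $t\in\cT$, if $u(g)>t$ then at least two points of $gE$ lie in $U_t$. If $u(g)<t$ then at least two lie outside $\overline{U_t}$.

\emph{Energy.} Let $k\in S$, and let $t\in\cT$ lie strictly between $u(g)$ and $u(gk)$. Each of $g^{-1}U_t$ and $Z\setminus g^{-1}\overline{U_t}$ contains two points of $E$ or two points of $kE$. Both sets thus have diameter bounded below independently of $g$ and $t$. By Lemma \ref{lem:Z}(d), $\diam g^{-1}\partial U_t\ge\epsilon$ for a fixed $\epsilon>0$. Lemma \ref{lem:family}(b) and the density of $\cT$ give $|u(g)-u(gk)|\le2\nu_{\epsilon/2}(g)$.

\emph{Condition} (W1). Suppose $\{u>s\}$ and $\gamma\{u>t\}$ cross, where $s,t\notin u(\Gamma)$. Four group elements witness this, and they still do after $s,t$ are moved slightly to distinct points of $\cT$. Any two majorities in a three-point set meet. So for each witness $g$, some point of $gE$ lies on the corresponding sides of both $U_s$ and $\gamma U_t$. This contradicts \eqref{eq:nocross}.

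\emph{Condition} (W2). Put $\Gamma_\pm=\{a:aE\subset O_\pm\}$. Choose a loxodromic element with attracting point in $O_i\setminus E$ and repelling point in $O_j\setminus E$. A high power of it lies in $\Gamma_i\cap\Gamma_j^{-1}$.

\emph{Condition} (W3). Suppose a wall separates $1$ from $a\in\Gamma_+$ and from $b\in\Gamma_-$. Moving its parameter slightly, we find $t\in\cT$ and a set $H$, equal to $\gamma U_t$ or its complement, which contains two points of $E$ and omits a point of $aE$ and a point of $bE$. Choose $s\in\cT\setminus\{t\}$ strictly between the values of $\phi$ at those two points of $E$. Then $U_s$ contains exactly one of them, contains $aE$, and misses $bE$. So $U_s$ crosses $H$, contradicting \eqref{eq:nocross}.
\end{proof}

\section{Tree}\label{sec:tree}

We prove Proposition \ref{prop:tree}. In this section $\Gamma$ is any finitely generated group with a wall function $u$. We enlarge $S$ so that it contains an element of $\Gamma_+$.

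\subsection{Sets of walls}
Let $[x,y]$ be the set of walls separating $x$ from $y$. By (W1) it is totally ordered by inclusion of the sides containing $x$. Let $\cB$ be the ring of sets generated by the $[x,y]$. A \emph{cell} is the set of walls inducing a given partition of a finite subset of $\Gamma$ into two nonempty parts. Cells belong to $\cB$, and each member of $\cB$ is a finite disjoint union of cells.

Call a set of walls \emph{convex} if, whenever $H\subset H'\subset H''$ are sides of walls and the outer two walls belong to the set, so does the middle one. Cells are convex. Translates and intersections of convex sets are convex.

For $B\in\cB$ let $\lambda(B)$ be the Lebesgue measure of the set of $t$ for which the wall with side $\{u>t\}$ lies in $B$. Then $\lambda[x,y]=|u(x)-u(y)|$, so
\begin{equation}\label{eq:tame}
g\longmapsto\lambda(g[x,y])\quad\text{is tame for all }x,y .
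\end{equation}
Membership in a cell is an open condition on the parameter $t\notin u(\Gamma)$. So every nonempty cell has a translate of positive $\lambda$-measure. The measure $\lambda$ is not invariant, but it forces an invariant one to exist.

\begin{lemma}\label{lem:tarski}
There is an invariant, finitely additive $\mu\colon\cB\to[0,\infty)$ with $\sum_{s\in S}\mu[1,s]=1$.
\end{lemma}

\begin{proof}
Consider the commutative monoid of finite disjoint sums of members of $\cB$, modulo equidecomposability under $\Gamma$ with pieces in $\cB$. Let $a$ be the class of $\bigsqcup_s[1,s]$. Tarski's theorem \cite[Theorem 9.1]{Wagon} provides a homomorphism to $[0,\infty]$ sending $a$ to $1$, unless $(n+1)a\le na$ for some $n$. Such a homomorphism is finite on $\cB$, since each $[x,y]$ is covered by finitely many translates of the $[1,s]$.

Suppose then that $(n+1)a\le na$, so that $2na\le na$. Let $Q$ be the disjoint union of $n$ copies of each ordered set $[1,s]$. There is an injection $\Phi\colon Q\sqcup Q\to Q$ which is a translation on each of $p_1<\infty$ cells, each mapping into a single copy. Define injections from $2^m$ copies of $Q$ into $Q$ by
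\[
\Phi_1=\Phi,\qquad \Phi_m=\Phi\circ(\Phi_{m-1}\sqcup\Phi_{m-1}).
\]
In an ordered set, a family of $p$ disjoint convex sets and a family of $q$ disjoint convex sets have at most $p+q$ nonempty pairwise intersections. Hence $\Phi_m$ is a translation on each of $p_m$ convex pieces $B\in\cB$, where $p_m\le2p_{m-1}+p_1$. So $p_m\le2^mp_1$. The translating elements $g_B$ have length at most $cm$ for a constant $c$.

We have $\lambda(Q)>0$ by (W2) and the choice of $S$. Since $\sum_B\lambda(B)=2^m\lambda(Q)$, Cauchy--Schwarz gives
\[
\sum_B\lambda(B)^2\ge 2^m\lambda(Q)^2/p_1 .
\]
On the other hand, the pieces with $g_B=g$ have disjoint images in $Q$. Their measures therefore add up to at most $n\sum_s\lambda(g^{-1}[1,s])$. Thus
\[
\sum_B\lambda(B)^2\le\sum_{|g|\le cm}\Big(n\sum_{s\in S}\lambda(g^{-1}[1,s])\Big)^2 .
\]
By \eqref{eq:tame} this is polynomially bounded in $m$, a contradiction.
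\end{proof}

\subsection{The action}
Put $\delta(x,y)=\mu[x,y]$, an invariant pseudometric on $\Gamma$. The partitions that walls induce on a finite set $F\subset\Gamma$ do not cross, so they are the edges of a finite tree. Giving each edge the $\mu$-measure of its cell realizes $\delta$ on $F$. After edges of length zero are collapsed, the union of these finite trees is an $\R$-tree $\mathbb{T}$ on which $\Gamma$ acts isometrically.

\begin{lemma}
Some element of $\Gamma$ is hyperbolic on $\mathbb{T}$.
\end{lemma}

\begin{proof}
Among the $y$ with $[x,y]\ne\emptyset$, write $y\sim_xz$ if $[x,y]$ meets $[x,z]$. This is an equivalence relation, because two sides containing $z$ and omitting $x$ are nested.

Choose $s\in S$ with $\delta(1,s)>0$. By (W3), no $\sim_1$-class meets both $\Gamma_+$ and $\Gamma_-$. So (W2) provides $a$ with $[1,a]\ne\emptyset$, $a\not\sim_1s^{-1}$ and $a^{-1}\not\sim_1s$. Consider the sequence
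\[
1,\quad s,\quad sa,\quad sas,\quad sasa .
\]
At each interior term $x$ the two neighboring terms are inequivalent under $\sim_x$. By transitivity and induction, so are $1$ and the term following $x$. Hence distances add along the sequence, and $w=sa$ satisfies $\delta(1,w^2)=2\delta(1,w)>0$. Such an isometry of a tree is hyperbolic.
\end{proof}

\begin{lemma}
No non-abelian free subgroup of $\Gamma$ fixes an arc of $\mathbb{T}$.
\end{lemma}

\begin{proof}
Suppose that $h_1,h_2$ freely generate a group fixing an arc. Choose an interior point of the arc which is not a vertex of any of the countably many finite trees. It divides $\Gamma$ into two nonempty sets $H$ and $\Gamma\setminus H$, each preserved by $h_1$ and $h_2$. Fix $x\in H$ and $y\notin H$. By construction, on every finite set $H$ agrees with a side of some wall. In particular $H$ crosses no wall.

It suffices to find a nonempty cell $B$ and a free subsemigroup of rank two all of whose elements $g$ satisfy $gB\subset[x,y]$. For then we choose $\gamma$ with $\lambda(\gamma B)>0$, and the inequality $\lambda(\gamma g^{-1}[x,y])\ge\lambda(\gamma B)$ holds for exponentially many $g$, contradicting \eqref{eq:tame}.

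Suppose first that on some finite set containing $x$ and $y$ the only side agreeing with $H$ is $H$ itself. Then this single wall is an invariant cell, and we are done.

Otherwise, on each finite set $H$ agrees with a side different from $H$, and such a side is nested with $H$. After exchanging $H$ with its complement and $x$ with $y$ if necessary, we may assume that on each finite set $H$ agrees with a side \emph{strictly containing} it. Choose such a side $H'$ omitting $y$, $h_1^{-1}y$ and $h_2^{-1}y$. Both $H'$ and $h_iH'$ contain $x$ and omit $y$, so they are nested. Replacing $h_i$ by its inverse if necessary, we have $h_iH'\subset H'$.

Pick $z\in H'\setminus H$. Next pick a side $H''\supsetneq H$ omitting $y$ and $z$, and a point $z'\in H''\setminus H$. Let $B$ be the cell of walls separating $\{x,z'\}$ from $\{y,z\}$. It contains the wall of $H''$. For each wall in $B$, the side $G$ containing $x$ is nested with both $H$ and $H'$, and the points $z',z$ force $H\subset G\subset H'$. So $H\subset gG\subset H'$ for every positive word $g$ in $h_1,h_2$. Hence $gB\subset[x,y]$.
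\end{proof}

This proves Proposition \ref{prop:tree}.

\section{Gap}\label{sec:gap}

We return to $\Gamma=\pi_1W$ and to the original $S$.

\begin{lemma}\label{lem:nosplit}
The group $\Gamma$ does not split nontrivially over a subgroup $A$ that contains no non-abelian free group.
\end{lemma}

\begin{proof}
Suppose it does, and let $v$ be a vertex of the Bass--Serre tree. The sum of the edges between $v$ and $gv$ defines a cocycle $\Gamma\to\F[\Gamma/A]$. Its values have supports of unbounded size, so it is not a coboundary. Let $W_A$ be the cover of $W$ with group $A$. Duality gives
\[
0\ne H^1(\Gamma;\F[\Gamma/A])\cong H_3(W_A,\partial W_A;\F).
\]
The components of $\partial W_A$ are aspherical. Their groups are the intersections of $A$ with conjugates of the peripheral subgroups.

If $A$ is trivial or cyclic, then $H_3(W_A)=H_2(\partial W_A)=0$. Otherwise $A$ is parabolic. The peripheral subgroups form a malnormal family, so one component of $\partial W_A$ has group $A$ and the others are contractible. Then $\partial W_A\to W_A$ is a homology isomorphism in positive degrees. In both cases $H_3(W_A,\partial W_A)=0$, a contradiction.
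\end{proof}

\begin{lemma}\label{lem:liouville}
Every harmonic function of polynomial energy on $\Gamma$ is constant.
\end{lemma}

\begin{proof}
Otherwise Propositions \ref{prop:walls} and \ref{prop:tree} give an action on an $\R$-tree, and we pass to its minimal subtree. By Section \ref{sec:facts}, the subgroups of $\Gamma$ without non-abelian free subgroups satisfy the ascending chain condition. So the action is stable.

Bestvina and Feighn \cite[Theorem 9.5]{BF}, following Rips, show that a finitely presented group with a nontrivial, minimal, stable action on an $\R$-tree splits. The edge group is an extension of a subgroup fixing an arc by a cyclic group or, if the tree is a line, by a free abelian group. In our case it contains no non-abelian free group. This contradicts Lemma \ref{lem:nosplit}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gap}]
The Laplacian $\Delta=d_0d_0^*+d_1^*d_1$ is a positive element of $M_k(C_r^*\Gamma)$, where $k$ is the number of generators. If it is not invertible, some state vanishes on it. The GNS construction then gives a representation $\pi$ of $C^*_r\Gamma$ on a Hilbert space $\mathcal{H}$, and a nonzero vector in $\mathcal{H}^k$ killed by $d_1$ and by $d_0^*$. This vector lists the values on the generators of a cocycle
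\[
b\colon\Gamma\to\mathcal{H},\qquad b(gh)=b(g)+\pi(g)b(h),\qquad \sum_{s\in S}b(s)=0 .
\]
Choose $\xi=b(s_0)\ne0$, and put $f(g)=\operatorname{Re}\langle b(g),\xi\rangle$. This function is nonconstant and harmonic, and
\[
c(g):=f(gs)-f(g)=\operatorname{Re}\langle\pi(g)b(s),\xi\rangle .
\]
By \eqref{eq:RD},
\[
\sum_{|g|\le n}c(g)^2=\operatorname{Re}\Big\langle\sum_{|g|\le n}c(g)\pi(g)b(s),\xi\Big\rangle
\le p(n)\Big(\sum_{|g|\le n}c(g)^2\Big)^{1/2}\|b(s)\|\,\|\xi\| .
\]
So $f$ has polynomial energy, contradicting Lemma \ref{lem:liouville}. Thus $\Delta$ is invertible. Every $\ell^2$ $1$-cycle $z$ is then the boundary of the $\ell^2$ chain $d_1\Delta^{-1}z$.
\end{proof}

\section{Signs}\label{sec:signs}

\begin{lemma}\label{lem:curl}
Let $M$ be a closed, oriented, aspherical Riemannian $3$-manifold. Every real number $\tau\ne0$ lies in the spectrum of $\curl=*d$ on the coclosed $L^2$ $1$-forms of $\widetilde M$.
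\end{lemma}

\begin{proof}
Consider the odd signature operator
\[
\mathcal{D}(h,\alpha)=(d^*\alpha,\ dh+*d\alpha)
\]
on $\Omega^0\oplus\Omega^1$. Its class in $K_1(M)$ is, up to sign, twice the fundamental class, and so is nonzero. The assembly map $K_1(M)\to K_1(C_r^*\pi_1M)$ is injective, because $3$-manifold groups satisfy the Baum--Connes conjecture \cite{MOP}. Hence, for every symmetric bundle endomorphism $V$ over $M$, the lift of $\mathcal{D}+V$ to $\widetilde M$ is not invertible on $L^2$.

Let $V$ be multiplication by $\tau$ on functions and by $-\tau$ on $1$-forms. Both $\mathcal{D}$ and $V$ preserve the splitting
\[
(L^2\Omega^0\oplus\overline{\operatorname{im}d})\ \oplus\ \ker d^* .
\]
On the first summand they anticommute, so $(\mathcal{D}+V)^2\ge\tau^2$ there. On the second summand $\mathcal{D}+V=\curl-\tau$, which is therefore not invertible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:signs}]
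By duality, $H^3(W,\partial W;\ell^2\pi_1W)=0$. The complex of relative $L^2$ forms on $\widetilde W$ is homotopy equivalent to the relative $\ell^2$ cochain complex; this is the $L^2$ de Rham theorem \cite{GS}, applied to the odd forms on the double. By the open mapping theorem there is a constant $c$ such that every closed relative $3$-form $\eta$ equals $d\beta$, with $\beta$ relative and $\|\beta\|\le c\|\eta\|$.

Let $M$ be the given boundary component. Choose one lift $\widetilde M$, with a product collar $[0,1]\times\widetilde M$ in which $\{1\}\times\widetilde M$ is the boundary. Let $\psi$ be a smooth function of the collar coordinate, equal to $0$ near $0$ and to $1$ near $1$. Extend it by zero.

Fix a small $\tau\ne0$. By Lemma \ref{lem:curl} there is a nonzero real $1$-form $\alpha$ on $\widetilde M$ in the spectral subspace of $\curl$ for the interval between $\tau/2$ and $\tau$. Its helicity
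\[
h=\int_{\widetilde M}\alpha\wedge d\alpha=\langle\alpha,\curl\alpha\rangle
\]
is nonzero, has the sign of $\tau$, and satisfies
\begin{equation}\label{eq:helicity}
\|d\alpha\|^2\le|\tau|\,|h| .
\end{equation}

Pull $\alpha$ back to the collar. The forms $d\psi\wedge\alpha$ and $d\psi\wedge d\alpha$ are relative, and the second is closed. Choose a real relative $\beta$ with
\[
d\beta=d\psi\wedge d\alpha,\qquad \|\beta\|=O(\|d\alpha\|).
\]
Here and below the implied constants do not depend on $\tau$ or $\alpha$. Then $z=\beta+d\psi\wedge\alpha$ is a closed relative $L^2$ form.

Since $\beta$ is relative, $\int d(\beta\wedge\psi\alpha)=0$. Expanding, and using $\int_0^1\psi\psi'=1/2$, we obtain
\[
\frac h2+\int\beta\wedge d\psi\wedge\alpha+\int\psi\,\beta\wedge d\alpha=0 .
\]
Therefore
\begin{align*}
\int z\wedge z&=\int\beta\wedge\beta+2\int\beta\wedge d\psi\wedge\alpha\\
&=-h+\int\beta\wedge\beta-2\int\psi\,\beta\wedge d\alpha
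=-h+O(\|d\alpha\|^2).
\end{align*}
By \eqref{eq:helicity} this equals $-h\,(1+O(|\tau|))$. Taking $\tau$ small and of either sign gives $z_+$ and $z_-$.
\end{proof}

\section{Comments on the general case}\label{sec:comments}

Rapid decay was used only in the proof of Proposition \ref{prop:gap}. We expect the theorem to hold when Sol boundary components are allowed, but our argument does not cover them.

Proposition \ref{prop:signs} involves no hyperbolicity, so it constrains every manifold on the borderline. Suppose $X$ is closed, oriented and aspherical with $\chi(X)=|\sigma(X)|$. If $X$ is cut along a nonempty family of disjoint, two-sided, aspherical, $\pi_1$-injective hypersurfaces, then for each piece zero lies in the spectrum of the $\ell^2$ Laplacian in degree one. This does happen for $T^4$, and for the product of a hyperbolic $3$-manifold with a circle, where $\chi=0$. We know of no example with $\chi>0$. The evidence points away from Edmonds' first conjecture and toward the following one, which remains open.

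\begin{conj}
A closed, oriented, aspherical $4$-manifold with $\chi=|\sigma|$ has $\chi=0$. In particular, none has Euler characteristic $1$.
\end{conj}

\end{document}
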